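\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On Singularity Formation of a Nonlinear Nonlocal System\\ with and without Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system $u_t=2uv+\nu u_{xx}$, $v_t=H(u^2)+\nu v_{xx}$ on the line, where $H$ is the
Hilbert transform. Hou, Li, Shi, Wang and Yu proved blowup for $\nu=0$ when $u_0$ has compact
support and a weighted integral of $u_0^2v_0$ is positive, and they observed blowup numerically for
$\nu>0$. We prove that for every $\nu>0$, every $H^1$ solution with $u_0\ge0$, $u_0\not\equiv0$ and
$v_0\ge-o(1/|x|)$ blows up in finite time. No condition on the size, support or decay of $u_0$ is
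needed. We construct global solutions which show that neither the sign condition on $u_0$ nor the
rate $o(1/|x|)$ can be removed. For $\nu=0$ we remove the compact support assumption and weaken the
integral condition. As a consequence, some data that are globally regular without viscosity blow up
for every positive viscosity.
\end{abstract}

\textbf{Key words}: Finite time singularities, nonlocal system, Hilbert transform, viscosity,
relative entropy.

\section{Introduction}

Model equations help to separate the effects of vortex stretching, convection and viscosity in the 3D
Navier--Stokes equations. Hou and Lei \cite{HL} obtained such a model by dropping the convection
term from the axisymmetric equations with swirl. To describe its dynamics along the symmetry axis,
Hou, Li, Shi, Wang and Yu \cite{HLSWY} introduced the system
\begin{equation}\label{sys}
u_t=2uv+\nu u_{xx},\qquad v_t=H(u^2)+\nu v_{xx},\qquad (u,v)|_{t=0}=(u_0,v_0),
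\end{equation}
where $Hf(x)=\frac1\pi\,\mathrm{P.V.}\int_\R\frac{f(y)}{x-y}\,dy$. Their main theorem concerns
$\nu=0$ and $H^1$ data. It gives blowup when $u_0$ is supported in a bounded interval $(a,b)$ and
\begin{equation}\label{old}
\int_a^b(x-a)\,u_0^2v_0\,dx>0 .
\end{equation}
They also proved global regularity for $\nu=0$ when $u_0$ is supported in a short interval on which
$v_0\le-3$, under a smallness condition. Their computations start from $v_0=0$, which \eqref{old}
excludes. For $\nu>0$ their evidence for blowup is numerical, and we know of no later proof.

Our main result is that on the line, for $\nu>0$, blowup is the rule. Throughout the paper the
data are real and belong to $H^1(\R)$.

\begin{theorem}\label{main}
Let $\nu>0$. Assume that $u_0\ge0$, $u_0\not\equiv0$ and
\begin{equation}\label{decay}
\liminf_{|x|\to\infty}|x|\,v_0(x)\ge0 .
\end{equation}
Then the solution of \eqref{sys} blows up in the $H^1$ norm in finite time.
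\end{theorem}

Condition \eqref{decay} holds, for example, if $v_0\ge0$ or if $v_0$ is any function with compact
support. For the inviscid system we prove the following.

\begin{theorem}\label{inviscid}
Let $\nu=0$, $u_0\not\equiv0$, and $b=\sup(\operatorname{supp}u_0)\in(-\infty,\infty]$. The
solution of \eqref{sys} blows up in the $H^1$ norm in finite time in each of the following cases:
\begin{itemize}
\item[(a)] $\int_a^\infty u_0^2v_0\,dx\ge0$ for some $a\in[-\infty,b)$;
\item[(b)] $b<\infty$ and $v_0(b)\ge0$;
\item[(c)] $b=\infty$ and $\liminf_{x\to+\infty}x\,v_0(x)\ge0$.
\end{itemize}
\end{theorem}

The integral in \eqref{old} equals $\int_a^b\big(\int_y^\infty u_0^2v_0\,dx\big)dy$, so case (a)
contains the blowup criterion of \cite{HLSWY} on the line. It also covers $v_0=0$ with every
$u_0\not\equiv0$.

Together, the two theorems show that data as in Theorem \ref{main} blow up for every $\nu\ge0$,
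except possibly when $\nu=0$, $b<\infty$ and $v_0(b)<0$. This exception does occur, since the global
regularity theorem of \cite{HLSWY} admits compactly supported data with $u_0\ge0$. By Theorem
\ref{main}, the same data blow up as soon as $\nu>0$.

The hypotheses of Theorem \ref{main} are sharp in the following sense.

\begin{theorem}\label{sharp}
Let $\nu>0$.
\begin{itemize}
\item[(a)] For every $\eps>0$ there is $\delta>0$ such that the solution is global whenever
$v_0\le-\eps/(1+|x|)$ and $|u_0|\le\delta/(1+x^2)$.
\item[(b)] There is a sign-changing $u_0\in H^1$ such that the solution with data $(u_0,0)$ is global.
\end{itemize}
\end{theorem}

The argument of \cite{HLSWY} rests on the convexity in time of $\int(x-a)u^2dx$, which viscosity
destroys. The system also has no comparison principle. We work instead with the function $k\ge0$
defined by $k_t=u^2+\nu k_{xx}$, $k|_{t=0}=0$. Up to a solution of the heat equation, $v$ equals
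$Hk$. The function $k\log(u/k)$ is jointly concave in $(u,k)$, so viscosity acts on it with a good
sign, and its evolution gives a one-sided bound on time averages of $kHk$. Since $kHk$ has integral
zero, this becomes an $L^1$ bound. From it we deduce that a global viscous solution satisfies
$\int_0^t\|u\|_{L^2}^2\,ds=o(t)$. On the other hand, $Hk$ has a positive tail of order $1/x$ on the
right, and diffusion carries $u$ into this tail. We show that this forces
$\int_0^t\|u\|_{L^2}^2\,ds\ge ct$ along a sequence of times, which is a contradiction.

We use the weighted Hilbert transform identity of \cite{HLSWY} throughout. The variable $\log u$ was
used by Hou, Shi and Wang \cite{HSW} to prove blowup for the 3D model under suitable boundary
conditions, either without viscosity or with viscosity in the vorticity equation only; see also
\cite{HLLWZ}. Viscous blowup is known for the Constantin--Lax--Majda equation \cite{CLM} through
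explicit solutions \cite{Sch,ALSS}, which include small data on the line. It is known for some
related models through perturbation of a blowup profile \cite{Chen,HW}. Theorem \ref{main} is an
analogue of Fujita's theorem \cite{Fu} for the semilinear heat equation, where changes of sign can
also prevent blowup \cite{MY}. Shahmurov \cite{Sh} proved a result of this type for a sign-reversed
Hou--Li model by comparison with Fujita's equation. Blowup induced by diffusion was found for a
reaction-diffusion system in \cite{MNY}. We do not treat periodic data, and we obtain neither an
explicit blowup time nor the blowup profile.

The paper is organized as follows. Section 2 collects properties of the system, including the
entropy inequality. Section 3 bounds the growth of solutions. Theorems \ref{main} and
\ref{inviscid} are proved in Section 4, and Theorem \ref{sharp} in Section 5.

\section{Properties of the nonlocal system}

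\subsection{Local well-posedness and scaling}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $f^-=\max(-f,0)$. The nonlinearity in
\eqref{sys} is locally Lipschitz on $H^1\times H^1$, so there is a unique maximal solution in
$C([0,T^*);H^1\times H^1)$. It is $C^1$ in time if $\nu=0$, and smooth for $t>0$ if $\nu>0$. If
$T^*<\infty$, then the $H^1$ norm is unbounded and
\begin{equation}\label{bkm}
\int_0^{T^*}(\|u\|_\infty+\|v\|_\infty)\,dt=\infty .
\end{equation}
For $\nu=0$ this is \cite[Theorem 3.1]{HLSWY}, and the viscous terms have a favorable sign in the
energy estimates given there.

By a dilation in $x$ we may assume $\nu\in\{0,1\}$. Let $S_t=e^{\nu t\partial_x^2}$ and
$L=\partial_t-\nu\partial_x^2$, and let $G_t$ be the kernel of $e^{t\partial_x^2}$. Set
\[
k(t)=\int_0^tS_{t-s}u^2(s)\,ds,\qquad K(t)=\|k(t)\|_1=\int_0^t\|u(s)\|_2^2\,ds ,
\]
so that $v=S_tv_0+Hk$. We also set
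\[
Z(t)=\int_0^tS_{t-s}(kv)(s)\,ds,\qquad Z^\sharp(t)=\int_0^tS_{t-s}(kHk)(s)\,ds .
\]
If $\nu=1$, $u_0\ge0$ and $u_0\not\equiv0$, then $u>0$ and $k>0$ for $t>0$.

For $\nu=1$ the system is invariant under
\begin{equation}\label{scale}
(u,v,k,Z)\mapsto\tau\,(u,v,k,Z)(\sqrt\tau x,\tau t).
\end{equation}
This replaces $K(t)$ by $\sqrt\tau K(\tau t)$, and it multiplies $\|u_0\|_2^2$, $\|v_0\|_2^2$ and
$\|v_0^-\|_{5/4}^{5/2}$ by $\tau^{3/2}$. For $\nu=0$ we use instead
$(u,v)\mapsto\tau(u,v)(x,\tau t)$, which replaces $K(t)$ by $\tau K(\tau t)$.

\subsection{The Hilbert transform}

We use the following classical facts \cite[Chapter 5]{Gr}. The operator $H$ is of weak type $(1,1)$.
For $1<p<\infty$ it is bounded on $L^p$, and also on $L^p$ with values in a Hilbert space. Let
$\eta(x)=1/(\pi(1+x^2))$ be the Poisson kernel. For real $f\in L^1\cap L^\infty$,
\begin{equation}\label{cotlar}
\int fHf=0,\qquad (f+iHf)^2=2(i-H)(fHf),\qquad (\eta*f)\,H(\eta*f)=\eta*(fHf).
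\end{equation}
The last two identities express that $(f+iHf)^2$ is the boundary value of an analytic function in
the upper half-plane. For bounded Lipschitz $\phi$, Proposition 1.1 of \cite{HLSWY} gives
\begin{equation}\label{sym}
\int\phi fHf\,dx=\frac1{2\pi}\iint\frac{\phi(x)-\phi(y)}{x-y}f(x)f(y)\,dx\,dy .
\end{equation}
For $f\ge0$, the first identity in \eqref{cotlar}, applied to $f\mathbf 1_{x>a}$, gives
\begin{equation}\label{step}
\int_a^\infty fHf\,dx=\frac1\pi\iint_{y<a<x}\frac{f(x)f(y)}{x-y}\,dx\,dy\ge0 .
\end{equation}

The next lemma says that time averages of $fHf$ control the concentration of $f$, provided that $f$
increases in time.

\begin{lemma}\label{nc}
Let $f:[t_0,t_0+\frac12]\to L^1\cap L^\infty$ be continuous, nonnegative and pointwise nondecreasing
in time, with $\|f(t)\|_1\le\Lambda$. Suppose that for all $t\in(t_0,t_0+\frac12]$ and
$\zeta\in C^1_c((t_0,t))$,
\[
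\Big\|\int\zeta\,fHf\,ds\Big\|_1\le B\|\zeta'\|_\infty\big(\Lambda+\Lambda^{2/5}\|f(t)\|_{5/3}\big).
\]
Then $\|f(t_0)\|_{5/3}^{5/3}\le C\Lambda$, where $C$ depends only on $B$.
\end{lemma}

\begin{proof}
Let $p=5/3$, $t_n=t_{n-1}+1/(4n^2)$ and $Y_n=\|f(t_n)\|_p^p$. Let $\eps\in(0,1)$ be a small absolute
constant. The sequence $Y_n$ is bounded, so there is a first $n\ge1$ with $Y_n\le(1+\eps)Y_{n-1}$.
Take a probability density $\zeta\in C_c^1((t_{n-1},t_n))$ with $\|\zeta'\|_\infty\le Cn^4$. Put
$F=f+iHf$, $F_*=F(t_{n-1})$ and
\[
g=\int\zeta fHf\,ds,\qquad A=\int\zeta F^2ds=2(i-H)g,\qquad D^2=\int\zeta|F-F_*|^2ds .
\]
Then $|F_*|^2\le|A|+2|F_*|D+D^2$, so $|F_*|^2\le2|A|+6D^2$. The vector-valued bound for $H$ and the
monotonicity of $f$ give
\[
\|D\|_p^p\le C\|f(t_n)-f(t_{n-1})\|_p^p\le C(Y_n-Y_{n-1})\le C\eps Y_{n-1}.
\]
The set $\Omega=\{f(t_{n-1})>1\}$ has measure at most $\Lambda$. Since $p/2<1$, the weak type bound
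gives
\[
\int_\Omega|A|^{p/2}\le C|\Omega|^{1-p/2}\|g\|_1^{p/2}\le C(\Lambda+\|g\|_1).
\]
Outside $\Omega$ we have $f(t_{n-1})^p\le f(t_{n-1})$. Hence
\[
Y_{n-1}\le Cn^4\big(\Lambda+\Lambda^{2/5}Y_{n-1}^{3/5}\big)+C\eps Y_{n-1},
\]
where the constant multiplying $\eps$ is absolute. For small $\eps$ this gives
$Y_{n-1}\le Cn^{10}\Lambda$. By the choice of $n$, $Y_0\le(1+\eps)^{1-n}Y_{n-1}\le C\Lambda$.
\end{proof}

\subsection{An entropy inequality}

In this subsection $\nu=1$ and all constants are absolute. Let $\kappa=\eta*k$. We have
$|\eta'|\le\eta$, $|\eta''|\le2\eta$, $\eta*\eta\le2\eta$ and $\eta(x+y)\le2(1+y^2)\eta(x)$. The last
inequality implies
\begin{equation}\label{eta}
C^{-1}(1+\sigma)^{-1}\eta\le\eta*G_\sigma\le C(1+\sigma)\eta\qquad(\sigma>0).
\end{equation}
Thus $|\kappa_x|\le\kappa$, $|\kappa_{xx}|\le2\kappa$, and $e^{2t}\kappa$ is nondecreasing in $t$.
Since $k(t)\ge S_{t-s}k(s)$, we also have
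\begin{equation}\label{past}
\kappa(x,s)\le C(1+t-s)\,\kappa(x,t)\qquad(s\le t).
\end{equation}

\begin{lemma}\label{cell}
Let $t>0$ and $J=[t-1,t]\cap[0,\infty)$. Then
\begin{gather*}
\int_J\eta*\Big(u^2(s)+\frac{k^2(s)}{\kappa(t)}\Big)ds\le C\kappa(t),\\
\|k\|_{L^{5/3}(\R\times J)}\le C\|\kappa(t)\|_{5/3},\qquad
\int_J\|k(s)\|_{W^{1,4/3}}\,ds\le C\|\kappa(t)\|_{4/3}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $t_1=\min J$. On $\R\times J$, the function $k$ is the heat potential of the measure
$\mu=k(y,t_1)\,dy\,\delta_{t_1}+u^2\,dy\,dr$. By \eqref{eta},
$\int\eta(x-y)\,d\mu(y,r)\le C\kappa(x,t)$, which gives the bound for $u^2$.

Let $Q_x=[x-1,x+1]\times J$. The heat kernel is locally in $L^2$ of space-time, its $x$-derivative is
locally in $L^{4/3}$, and both have Gaussian decay. So for a pole at $(y,r)$, their norms on $Q_x$
are at most $C\eta(x-y)$. Minkowski's inequality gives
\[
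\|k\|_{L^2(Q_x)}+\|k_x\|_{L^{4/3}(Q_x)}\le C\kappa(x,t).
\]
The remaining bounds follow by H\"older's inequality and integration in $x$, because $\eta$ and
$\kappa(t)$ vary by a bounded factor on intervals of length $2$.
\end{proof}

\begin{proposition}\label{entropy}
Let $u_0\ge0$, $u_0\not\equiv0$ and $0<t_*<T^*$. There is a function $E\ge0$ on $\R\times(0,t_*]$
such that $Z\le E$ and
\begin{equation}\label{Ebound}
\int_{\max(t_*-1,0)}^{t_*}\eta*E(t)\,dt\le C\sum_{0\le j<t_*}(1+j)^2\kappa(t_*-j).
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa_*=\kappa(t_*)$ and $\ell=\frac12\log\kappa_*$. Then $|\ell'|\le1$, $|\ell''|\le2$ and
$\kappa_*\ge c\eta$ for some $c>0$. For $\eps>0$ put $U=u+\eps$, $W=k+\eps$ and
$\Psi=W\log(Ue^\ell/W)$. A direct computation gives
\[
L\Psi=\frac{2Wuv}{U}+u^2\Big(\log\frac{Ue^\ell}{W}-1\Big)
+W\Big(\frac{U_x}{U}-\frac{W_x}{W}\Big)^2-2(W\ell')_x+W\ell''.
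\]
We drop the square and use $u^2\log(W/(Ue^\ell))\le W^2/\kappa_*$ to obtain
\[
\frac{2Wuv}{U}\le L\Psi+u^2+\frac{W^2}{\kappa_*}+2(W\ell')_x+2W .
\]
Moreover $\Psi\le Ue^\ell\le U^2+\kappa_*$ and $\Psi|_{t=0}\ge\eps\ell$. All terms grow at most
polynomially in $x$, so Duhamel's formula applies. We use
$|\partial_xG_\sigma|\le C\sigma^{-1/2}G_{2\sigma}$ and let $\eps\to0$. Since $u>0$ for $t>0$, we get
$2Z\le E$, where
\[
E(t)=u^2+k+\kappa_*+\int_0^tS_{t-s}\Big(\frac{k^2}{\kappa_*}+2k\Big)ds
+C\int_0^t\frac{S_{2(t-s)}k(s)}{\sqrt{t-s}}\,ds\ \ge0.
\]
To prove \eqref{Ebound}, split the $s$-integrals into the intervals
$[t_*-j-1,t_*-j]\cap[0,\infty)$. On the $j$-th interval, \eqref{eta} removes the heat operators at
the cost of a factor $C(1+j)$. By \eqref{past} we have there $\kappa(s)\le C\kappa(t_*-j)$ and
$1/\kappa_*\le C(1+j)/\kappa(t_*-j)$. Lemma \ref{cell} now gives \eqref{Ebound}.
\end{proof}

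\section{Bounds on the growth of the solution}

We first choose a time scale adapted to the solution, by a point selection of the kind used in
doubling arguments \cite{PQS}. Let $u_0\not\equiv0$ and $0<2t<T^*$. Let $s_*$ maximize
$(2t-s)^8K(s)$ on $[0,2t]$, and put $\tau=2t-s_*$ and $T=2t/\tau>1$. Rescale the solution by $\tau$ as
in Section 2.1. With $t_0=T-1$ and $\Lambda=K(t_0)$, the rescaled solution satisfies
\begin{equation}\label{peak}
K(s)\le\Lambda\,(T-s)^{-8}\qquad(0\le s<T).
\end{equation}
In particular $\Lambda\ge(T/2)^8K(T/2)$, and $T/2$ corresponds to the original time $t$.

\subsection{The inviscid system}

Let $\nu=0$. Then $u=u_0\exp(2\int_0^tv\,ds)$. By Fubini's theorem, at points where $u_0\ne0$,
\begin{equation}\label{ent0}
4Z(t)=\int_0^tu^2(s)\log\frac{u^2(t)}{u^2(s)}\,ds .
\end{equation}
At all other points $Z=0$.

\begin{proposition}\label{grow0}
If $\nu=0$ and $2t<T^*$, then
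$K(t)\le C\big(t\|u_0\|_2^2+t^{3/2}\|v_0\|_{5/2}^{5/2}\big)$ with an absolute constant $C$.
\end{proposition}

\begin{proof}
We may assume $u_0\not\equiv0$, and we rescale as above. We claim that the rescaled solution satisfies
\begin{equation}\label{claim0}
\Lambda\le\|Tv_0\|_{5/2}^{5/2}+CT\|u_0\|_2^2 .
\end{equation}
In the original variables $\Lambda\ge2^{-7}tK(t)$, while the right side is at most
$(2t)^{5/2}\|v_0\|_{5/2}^{5/2}+Ct^2\|u_0\|_2^2$. So the claim suffices, and in proving it we may
assume $\|Tv_0\|_{5/2}\le\Lambda^{2/5}$.

In \eqref{ent0} use $\log y\le y/\sigma^2+2\log\sigma$ with $\sigma=1+t-s$, and integrate by parts in
$s$. This gives $Z(t)\le u^2(t)+\int_0^tk\,ds$. Since $\int Z^\sharp dx=0$, the $L^1$ norm of
$Z^\sharp$ is twice that of its positive part. Hence, for $t_0\le s\le t_0+\frac12$,
\[
\|Z^\sharp(s)\|_1\le2\|u(s)\|_2^2+C\Lambda+2\Lambda^{2/5}\|k(s)\|_{5/3}.
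\]
As $\int\zeta kHk\,ds=-\int\zeta'Z^\sharp ds$, Lemma \ref{nc} applies to $f=k$, with $2^8\Lambda$ in
place of $\Lambda$. It gives $\|k(t_0)\|_{5/3}\le C\Lambda^{3/5}$.

For $s\le t_0$, interpolation with \eqref{peak} gives
$\|k(s)\|_{4/3}\le K(s)^{3/8}\|k(t_0)\|_{5/3}^{5/8}\le C\Lambda^{3/4}(T-s)^{-3}$. Therefore
$\int_0^{t_0}|Hk|\,ds$ has $L^{4/3}$ norm at most $C\Lambda^{3/4}$. For $d\ge1$, the set
$\Omega=\{\int_0^{t_0}|v|\,ds>d\}$ then has measure at most $Cd^{-4/3}\Lambda$. Outside $\Omega$ we
have $k(t_0)\le Te^{4d}u_0^2$. Using H\"older's inequality on $\Omega$, we get
\[
\Lambda=\int k(t_0)\,dx\le Cd^{-8/15}\Lambda+Te^{4d}\|u_0\|_2^2 .
\]
Taking $d$ to be a large absolute constant proves \eqref{claim0}.
\end{proof}

\subsection{The viscous system}

In this subsection $\nu=1$, $u_0\ge0$, $u_0\not\equiv0$ and $v_0^-\in L^{5/4}$.

\begin{proposition}\label{Lp}
Let $1<T<T^*$ and $t_0=T-1$. If $\Lambda$ is any number satisfying \eqref{peak} and
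$T^5\|v_0^-\|_{5/4}^{5/2}\le\Lambda$, then $\|\kappa(t_0)\|_{5/3}\le C\Lambda^{3/5}$ with an absolute
constant $C$.
\end{proposition}

\begin{proof}
Take $E$ from Proposition \ref{entropy} with $t_*=t_0+\frac12$. By \eqref{Ebound} and \eqref{peak},
$\int_{t_0}^{t_*}\|E\|_1ds\le C\Lambda$. Let $t\in(t_0,t_*]$. Lemma \ref{cell} and \eqref{past} give
$\|k\|_{L^{5/3}(\R\times(0,t))}\le CT^{8/5}\|\kappa(t)\|_{5/3}$. Also
$\|S_sv_0^-\|_{5/2}\le Cs^{-1/5}\|v_0^-\|_{5/4}$. Hence
\[
\int_0^t\!\!\int k\,S_sv_0^-\,dx\,ds\le CT^{9/5}\|v_0^-\|_{5/4}\|\kappa(t)\|_{5/3}
\le C\Lambda^{2/5}\|\kappa(t)\|_{5/3}.
\]
Since $kHk\le kv+kS_sv_0^-$ and $\int Z^\sharp dx=0$, it follows that
\[
\int_{t_0}^t\|Z^\sharp(s)\|_1\,ds\le C\big(\Lambda+\Lambda^{2/5}\|\kappa(t)\|_{5/3}\big).
\]
The function $f(s)=e^{2(s-t_0)}\kappa(s)$ is nondecreasing in $s$, and by \eqref{cotlar},
\[
fHf=e^{4(s-t_0)}\big(\partial_s(\eta*Z^\sharp)-\eta''*Z^\sharp\big).
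\]
After an integration by parts in $s$, Lemma \ref{nc} applies, with a fixed multiple of $\Lambda$ in
place of $\Lambda$.
\end{proof}

\begin{proposition}\label{grow1}
If $T^*=\infty$, then $K(t)=o(t)$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Suppose that $K(t)\ge\delta t$ along a sequence $t\to\infty$, for some $\delta>0$. For each such $t$
we rescale to obtain \eqref{peak}. We write $u^{\rm in},v^{\rm in}$ for the original data, and all
other symbols refer to the rescaled solution. Constants may depend on $\delta$ and on the original
data. We have
\begin{equation}\label{big}
\Lambda\ge c\,T^9\tau^{3/2}=c\,T^{15/2}(2t)^{3/2}.
\end{equation}
So Proposition \ref{Lp}, applied with a fixed multiple of $\Lambda$, gives
$\|\kappa(t_0)\|_{5/3}\le C\Lambda^{3/5}$. We fix $d\ge1$ and $R\ge1$, to be chosen at the end, and
write $\sigma=T-s$ for $0\le s\le t_0$.

\emph{Step 1: the set where $u$ can be strongly amplified is small.} Define
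\[
V(y)=\int_0^{t_0}\sup_{|x-y|\le d\sigma}|v(x,s)|\,ds .
\]
Then $V\le V_1+V_2$, where $V_1$ and $V_2$ are defined in the same way with $Hk$ and $S_sv_0$ in
place of $v$. For $\rho\ge1$, the Sobolev inequality on an interval gives
\[
\Big\|\sup_{|x-y|\le\rho}|f(x)|\Big\|_{L^p(dy)}\le C\rho^{1/p}\|f\|_{W^{1,p}} .
\]
Interpolating between \eqref{peak} and \eqref{past}, we have
$\|\kappa(t_0-j)\|_{4/3}\le C\Lambda^{3/4}(1+j)^{-3+5/8}$. By Lemma \ref{cell},
\[
\|V_1\|_{4/3}\le Cd^{3/4}\sum_{0\le j<t_0}(1+j)\|\kappa(t_0-j)\|_{4/3}\le C(d\Lambda)^{3/4}.
\]
Next, $\|S_sv_0\|_{H^1}\le C(1+s^{-1/2})\|S_{s/2}v_0\|_2$. Substituting $s=Tr$, we get
\[
\|V_2\|_2\le Cd^{1/2}T^{3/2}\tau^{3/4}\int_0^1r^{-1/2}\|S_{tr}v^{\rm in}\|_2\,dr=o(\Lambda^{1/2}),
\]
by \eqref{big} and dominated convergence. Let
\[
\Omega=\{V>d\}\cup\{|y|\le R\tau^{-1/2}+dT\}.
\]
By Chebyshev's inequality and \eqref{big}, $|\Omega|\le(Cd^{-1/3}+o(1))\Lambda$. Since $G_1\le C\eta$,
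H\"older's inequality gives
\begin{equation}\label{bad}
\int_\Omega S_1k(t_0)\,dy\le C\big(d^{-1/3}+o(1)\big)^{2/5}\Lambda .
\end{equation}

\emph{Step 2: little mass is produced outside $\Omega$.} Let $0\le\chi\le1$ be smooth, equal to $1$
on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $y\notin\Omega$ put
\[
\omega(x,s)=G_\sigma(x-y)\,\chi\Big(\frac{x-y}{d\sigma}\Big),\qquad m(y,s)=\int\omega u^2dx .
\]
As $\sigma\ge1$, both $|\omega_s+\omega_{xx}|$ and $G_\sigma(x-y)-\omega$ are bounded by
\[
CG_\sigma(x-y)\mathbf 1_{|x-y|\ge d\sigma/2}\le Ce^{-d^2/32}G_{2\sigma}(x-y).
\]
We have $L(u^2)\le4vu^2$ and $V(y)\le d$, so Gronwall's inequality gives
\[
m(y,s)\le e^{4d}\Big(m(y,0)+Ce^{-d^2/32}\int_0^s\big(S_{2(T-r)}u^2(r)\big)(y)\,dr\Big).
\]
The function $\omega(\cdot,0)$ is supported in $|x|\ge R\tau^{-1/2}$. Also
$S_1k(t_0)=\int_0^{t_0}S_\sigma u^2(s)\,ds$, and $\int_0^{t_0}K\,ds\le\Lambda$ by \eqref{peak}.
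Integrating in $s$ and in $y\notin\Omega$, we obtain
\begin{equation}\label{good}
\int_{\R\setminus\Omega}S_1k(t_0)\,dy\le e^{4d}\,T\tau^{3/2}\int_{|x|\ge R}(u^{\rm in})^2dx
+Ce^{4d-d^2/32}\Lambda .
\end{equation}
The left sides of \eqref{bad} and \eqref{good} add up to $\Lambda$, and $T\tau^{3/2}\le C\Lambda$ by
\eqref{big}. Choosing first $d$, then $R$, and then $t$ large, we get $\Lambda\le\Lambda/2$. This is a
contradiction.
\end{proof}

\section{Blow up of the nonlocal system}

\subsection{The inviscid system}

\begin{proof}[Proof of Theorem \ref{inviscid}]
Suppose that $T^*=\infty$. For $a\in[-\infty,b)$ let $F(t)=\int_a^\infty u^2dx>0$. Then
\[
F'=4\int_a^\infty u^2v\,dx,\qquad F''=16\int_a^\infty u^2v^2dx+4\int_a^\infty u^2H(u^2)\,dx .
\]
By \eqref{step} and the Cauchy--Schwarz inequality, $FF''\ge(F')^2$, so $\log F$ is convex. If $F'$
were positive at some time, $F$ would grow exponentially, contrary to Proposition \ref{grow0}. Hence
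\begin{equation}\label{mono}
\int_a^\infty u^2v\,dx\le0\qquad\text{for all }t\ge0\text{ and }a<b .
\end{equation}

(a) Here $F'(0)\ge0$, so $F'\equiv0$ and both terms of $F''$ vanish. By \eqref{step}, $u=0$ on
$(-\infty,a)$, and therefore $uv\equiv0$ on $\R$. Then $0=(u^2v)_t=u^2H(u^2)$. The second identity in
\eqref{cotlar} gives $u\equiv0$, a contradiction.

(b) We have $v(b,1)=v_0(b)+\frac1\pi\int\frac{k(y,1)}{b-y}\,dy>0$. So $v(\cdot,1)>0$ near $b$, which
contradicts \eqref{mono} for $a$ close to $b$.

(c) Let $m=K(1)/2$. Choose $a>0$ so large that $\int_{-a}^ak(y,1)\,dy\ge m$ and
$v_0(x)\ge-m/(4\pi x)$ for $x\ge a$. By \eqref{step}, for $s\ge1$,
\[
\int_a^\infty kv\,dx\ge\int_a^\infty k(x,s)\Big(\frac m{2\pi x}-\frac m{4\pi x}\Big)dx
\ge\frac m{4\pi}\int_a^\infty\frac{k(x,1)}x\,dx>0 .
\]
Thus $\int_a^\infty Z(t)\,dx\to\infty$. But \eqref{ent0}, the inequality $\log y\le y-1$ and
\eqref{mono} give $4\int_a^\infty Z(t)\,dx\le\int_0^t(F(t)-F(s))\,ds\le0$.
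\end{proof}

\subsection{The viscous system}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu=1$ and suppose that $T^*=\infty$. Constants may now depend on the solution, and $t$ is
always large. By \eqref{decay}, $v_0^-\in L^{5/4}$. So Proposition \ref{grow1} gives $K(t)=o(t)$, and
in particular $K(s)\le Cs$ for all $s$.

Let $0\le\psi\le1$ be supported in an interval $I$ with $\sqrt t\le|I|\le\infty$. We claim that
\begin{equation}\label{local}
\frac1t\int_t^{2t}\!\!\int\psi\,Z(x,t')\,dx\,dt'\le C\min\big(K(2t),\,t^{1/5}|I|^{2/5}\big).
\end{equation}
To see this, apply \eqref{scale} with $\tau=t$, and denote the rescaled objects by tildes. We use
Proposition \ref{entropy} with $t_*=2$, together with \eqref{past} and the bound
$\mathbf 1_{\tilde I}\le C\eta*\mathbf 1_{\tilde I}$. They show that the left side of \eqref{local}
is at most $Ct^{-1/2}\int_{\tilde I}\tilde\kappa(2)\,dx$. Now
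$\|\tilde\kappa(2)\|_1=\sqrt t\,K(2t)$. Proposition \ref{Lp} with $T=3$ and $\Lambda=Ct^{3/2}$ gives
$\|\tilde\kappa(2)\|_{5/3}\le Ct^{9/10}$. Since $|\tilde I|=|I|/\sqrt t$, \eqref{local} follows.

\emph{Step 1: a weighted flux.} Set $\alpha=11/20$ and $\theta=t^{-1/20}$. In what follows,
\[
t^\alpha\le R\le(2t)^\alpha,\qquad1\le s\le4t .
\]
Let $\phi=0$ on $(-\infty,1]$, $\phi=1$ on $[2,\infty)$, and $\phi'=c(x-1)^{200}(2-x)^{200}$ on
$[1,2]$. Each of the bounded functions $f=\phi,\ \phi',\ \phi/x$ satisfies $|f''|\le Cf^{99/100}$.
Hence $|f''|\le C(\lambda f+\lambda^{-99})$ for all $\lambda\ge1$. Put $\phi_R(x)=\phi(x/R)$ and take
$\lambda=1/\theta$. For $f=\phi_R,\ \phi_R',\ \phi_R/x$ we obtain
\begin{equation}\label{weights}
|f''|\le C\theta t^{-1}f+Ct^{-5},\qquad|S_\sigma f-f|\le C\theta f+Ct^{-4}\quad(0\le\sigma\le4t).
\end{equation}
The second bound follows from the first by Gronwall's inequality in $\sigma$.

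Let $m=K(1)/2$ and $\eps=m/(8\pi)$. We have $k(s)\ge S_{s-1}k(1)$, and $R/\sqrt t$ grows like a power
of $t$. Together with \eqref{decay}, this gives
\begin{equation}\label{core}
\int_{|y|\le R}k(y,s)\,dy\ge m,\qquad S_sv_0^-(x)\le\frac\eps x\quad(x\ge R).
\end{equation}
Define
\[
D_R(x,y)=\frac{\phi_R(x)-\phi_R(y)}{x-y}=\int_0^1\phi_R'(rx+(1-r)y)\,dr\ge0
\]
and, using \eqref{sym},
\[
Q_R(s)=\int\phi_RkHk\,dx=\frac1{2\pi}\iint D_R\,k(x)k(y)\,dx\,dy,\qquad
B_R(s)=\eps\int\frac{\phi_Rk}x\,dx,\qquad A_R=Q_R-B_R .
\]
For $|y|\le R<x$ we have $D_R(x,y)\ge\phi_R(x)/(2x)$. So \eqref{core} gives
\begin{equation}\label{field}
\frac1\pi\int D_R(x,y)k(y,s)\,dy\ge\frac{4\eps\,\phi_R(x)}x .
\end{equation}
Consequently $Q_R\ge2B_R$, and $0\le B_R\le A_R\le Q_R\le2A_R$.

\emph{Step 2: the flux is not too small at some large times.} We show that
\begin{equation}\label{seed}
\limsup_{t\to\infty}\,t^\alpha A_{t^\alpha}(t)>0 .
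\end{equation}
Suppose not, and put $R=t^\alpha$. Then $B_R(t)=o(1/R)$. Take $\chi\in C_c^\infty((3,4))$ with
$\int\chi^2=1$, and let $\rho(x,t)=R^{-1}\chi^2(x/R)$. The function $-H\rho$ is nonnegative for
$y\le2R$, is at least $1/(5\pi R)$ for $|y|\le R$, and is $O(1/y)$ for $y\ge2R$. By \eqref{core},
\[
\int\rho v\,dx=\int\rho S_tv_0\,dx-\int kH\rho\,dy\ge-\frac\eps{3R}+\frac m{5\pi R}-CB_R(t)
\ge\frac\eps R .
\]
The function $h=\log u$ satisfies $h_t=2v+h_{xx}+h_x^2$, and $\rho_t=-(\alpha x\rho/t)_x$. Therefore
\[
\frac d{dt}\int\rho h\,dx=2\int\rho v\,dx+\int\Big(\rho h_x^2+\Big(\frac{\alpha x}t\rho-\rho_x\Big)h_x\Big)dx
\ge\frac{2\eps}R-C\Big(\frac{R^2}{t^2}+\frac1{R^2}\Big)\ge\frac\eps R ,
\]
because $3\alpha<2$. Thus $\int\rho h\,dx\ge ct^{1-\alpha}$. By Jensen's inequality,
$\|u(t)\|_2^2\ge c\exp(ct^{1-\alpha})$, which contradicts $K(t)\le Ct$.

\emph{Step 3: the flux almost increases in time.} Since $k_s=u^2+k_{xx}$,
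\[
A_R'=\int u^2(x)\Big(\frac1\pi\int D_Rk\,dy-\frac{\eps\phi_R}x\Big)dx
+\frac1{2\pi}\iint(\Delta D_R)\,k(x)k(y)\,dx\,dy-\eps\int\Big(\frac{\phi_R}x\Big)''k\,dx .
\]
The first term is nonnegative by \eqref{field}. By \eqref{weights},
$|\Delta D_R|\le C\theta t^{-1}D_R+Ct^{-5}$. Using \eqref{weights} for the last term as well, and
$K(s)\le Ct$, we get $A_R'\ge-C\theta t^{-1}A_R-Ct^{-3}$. Hence
\begin{equation}\label{persist}
A_R(s')\ge(1-C\theta)A_R(s)-Ct^{-2}\qquad(1\le s\le s'\le4t).
\end{equation}
Define
\[
P(R,t)=\frac1{t^2}\int_t^{2t}\!\!\int_1^{t'}A_R(s)\,ds\,dt',\qquad p(t)=P(t^\alpha,t).
\]
By \eqref{seed} and \eqref{persist}, there is $c_0>0$ such that
\begin{equation}\label{seed2}
p(t)\ge c_0t^{-11/20}\qquad\text{for arbitrarily large }t .
\end{equation}
Doubling both variables of integration and using $A_R\ge0$ and \eqref{persist}, we also get
\begin{equation}\label{double}
P(R,2t)\ge\frac1{t^2}\int_t^{2t}\!\!\int_1^{t'}A_R(2s)\,ds\,dt'\ge(1-C\theta)P(R,t)-Ct^{-2}.
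\end{equation}

\emph{Step 4: the weight can be moved to the right.} Let $R=t^\alpha$, $R'=(2t)^\alpha$ and
$\psi=\phi_R-\phi_{R'}$. Then $0\le\psi\le1$, and $\psi$ is supported in $[R,2R']$. Let
$1\le s\le2t$ and $0\le\sigma\le2t$. By \eqref{sym} and \eqref{weights},
\[
\int(S_\sigma\psi)\,kHk\,dx\ge Q_R-Q_{R'}-C\theta(Q_R+Q_{R'})-Ct^{-2}.
\]
By \eqref{weights} and \eqref{core},
\[
\int(S_\sigma\psi)\,k\,S_sv_0^-\,dx\le B_R-B_{R'}+C\theta(B_R+B_{R'})+Ct^{-2}.
\]
Since $S_\sigma\psi\ge0$, it follows that
\[
\int(S_\sigma\psi)\,kv\,dx\ge(1-C\theta)A_R(s)-(1+C\theta)A_{R'}(s)-Ct^{-2}.
\]
Now $\int\psi Z(t')\,dx=\int_0^{t'}\!\int(S_{t'-s}\psi)\,kv\,dx\,ds$, and the times $s\le1$
contribute $O(1)$. So \eqref{local} gives
\begin{equation}\label{move}
(1-C\theta)P(R,t)-(1+C\theta)P(R',t)\le Ct^{-1+1/5+2\alpha/5}=Ct^{-29/50}.
\end{equation}
The same computation with $\psi=\phi_R$ gives
\begin{equation}\label{tozero}
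p(t)\le C\,\frac{K(2t)+1}t\longrightarrow0 .
\end{equation}

\emph{Step 5: conclusion.} Combining \eqref{move} with \eqref{double} for $R'$, we find that for all
large $t$,
\[
p(2t)\ge(1-Ct^{-1/20})\,p(t)-Ct^{-29/50}.
\]
Iterating, we get $p(2^jt)\ge\frac12p(t)-Ct^{-29/50}$ for all $j\ge0$, with $C$ independent of $j$
and $t$. Since $29/50>11/20$, \eqref{seed2} provides a time $t$ for which the right side is
positive. This contradicts \eqref{tozero}, so $T^*<\infty$.
\end{proof}

\section{Global regularity for special classes of initial data}

In this section we prove Theorem \ref{sharp}. We may assume $\nu=1$.

\subsection{Slowly decaying negative $v_0$}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $A=1+(21/\eps)^2$ and $\rho=A+x^2+t$. By Jensen's inequality,
\[
S_tv_0\le-\frac\eps{1+|x|+2\sqrt t}\le-\frac\eps{3\sqrt\rho}.
\]
Suppose that $|u|\le2\delta A/\rho$ up to some time. Since $|HG_\sigma(x)|\le C/(|x|+\sqrt\sigma)$,
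up to that time we have
\[
|Hk(x,t)|\le C\delta^2A^2\int_0^t\!\!\int\frac{(A+y^2+s)^{-2}}{|x-y|+\sqrt{t-s}}\,dy\,ds
\le\frac{C\delta^2A^2}{\sqrt\rho}.
\]
Indeed, the numerator is integrable on $\R\times(0,\infty)$, which handles the region
$|x-y|+\sqrt{t-s}\ge\sqrt\rho/4$. In the remaining region the numerator is $O(\rho^{-2})$, and the
reciprocal of the denominator has integral $O(\rho)$.

For small $\delta$ we thus have $2v\le-\eps/(3\sqrt\rho)\le-7/\rho$. Since $L(1/\rho)\ge-7/\rho^2$,
the maximum principle improves the assumed bound to $|u|\le\delta A/\rho$. The maximum principle also
shows that $\sup_x\rho|u|$ grows at most at the exponential rate $2\|v\|_\infty+7$. So the assumed
bound holds initially and continues on all of $[0,T^*)$. Then $u$ and $v$ are bounded, and
$T^*=\infty$ by \eqref{bkm}.
\end{proof}

\subsection{Sign-changing $u_0$}

We construct a solution for which $u$ decays exponentially. The linear step is the dual form of a
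weighted estimate of Agmon--Nirenberg type \cite{AN}. The nonlinear step uses the
Kakutani--Fan--Glicksberg theorem \cite{Gl}: on a nonempty compact convex subset of a Hausdorff
locally convex space, a set-valued self-map with nonempty convex values and closed graph has a fixed
point.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $\mathcal D=\R\times(-1,\infty)$, and let $\|\cdot\|$ be the norm of $L^2(\mathcal D)$. Define
$\gamma(t)$ by $\gamma(-1)=0$ and $\gamma'=1+(2+t)^{-1/2}$, so that $t+1\le\gamma\le2(t+1)$. Fix a real
Schwartz function $f\ne0$ whose Fourier transform is supported in $2\le|\xi|\le3$. Put
$u^0=\delta S_{t+1}f$, so that $\|u^0(t)\|_2\le C\delta e^{-4t}$. Let $\mathcal C$ be the set of real
$u\in L^2(\mathcal D)$ such that
\[
\|e^\gamma(u-u^0)\|\le\delta^2,\qquad\sup_{t\ge0}e^t\|u(t)\|_{H^1}\le C_1\delta,\qquad
\|u_t\|_{L^2(\R\times(0,\infty))}\le C_1\delta .
\]
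The constant $C_1$ is fixed below, and $\delta$ is then taken small. The set $\mathcal C$ is convex,
and it is compact and metrizable in the weak topology. It contains $u^0$ if $C_1$ is large.

For $u\in\mathcal C$ let $W[u]=2H\int_0^tS_{t-s}u^2(s)\,ds$ for $t\ge0$, and $W[u]=0$ for $t<0$. On
the Fourier side one checks that
\[
\|HS_\sigma g\|_\infty\le C\|g\|_{H^1},\qquad
\|H\partial_x^2S_\sigma g\|_\infty\le C\min\big(\sigma^{-3/4}\|g\|_{H^1},\,\sigma^{-3/2}\|g\|_1\big).
\]
Hence $W=W[u]$ satisfies $|W|+(2+t)^{3/2}|W_t|\le CC_1^2\delta^2\le\frac14$. Let
$\mathcal A=-\partial_x^2-W-\gamma'$. For real $\varphi\in C_c^\infty(\mathcal D)$,
\[
\|-\varphi_t+\mathcal A\varphi\|^2=\|\varphi_t\|^2+\|\mathcal A\varphi\|^2
+\iint(-\gamma''-W_t)\varphi^2\ge\frac14\|(2+t)^{-3/4}\varphi\|^2 .
\]
By the Riesz representation theorem there is $h\in L^2(\mathcal D)$ with
$h_t+\mathcal Ah=e^\gamma Wu^0$ in distributions and
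\[
\|h\|\le2\|(2+t)^{3/4}e^\gamma Wu^0\|\le CC_1^2\delta^3\le\delta^2 .
\]
Then $w=u^0+e^{-\gamma}h$ solves $Lw=Ww$. For $t\ge0$, the $L^2$ estimate for the heat equation,
applied to $w$ with a cutoff in time, gives
\[
\|w(t)\|_{H^1}+\|w_t\|_{L^2(\R\times(t-1/2,t))}\le C\|w\|_{L^2(\R\times(t-1,t))}\le C\delta e^{-t},
\]
and $w$ is continuous in time with values in $H^1$. These constants do not depend on $C_1$, so we can
fix $C_1$ such that $w\in\mathcal C$.

The set $\Gamma(u)=\{w\in\mathcal C:Lw=W[u]w\}$ is therefore nonempty and convex. Suppose that
$u_n\to u$ weakly in $\mathcal C$. By the Arzel\`a--Ascoli theorem, $u_n\to u$ locally uniformly on
$\R\times[0,\infty)$. So $u_n^2(s)\to u^2(s)$ weakly in $H^1$ for each $s\ge0$, and
$W[u_n]\to W[u]$ pointwise and boundedly. It follows that $\Gamma$ has a closed graph, and hence a
fixed point $u$.

The pair $(u,\frac12W[u])$ is a global $H^1$ solution of \eqref{sys} for $t\ge0$, with $v_0=0$. The
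norm of $e^\gamma u^0$ in $L^2(\R\times(0,\infty))$ is a positive multiple of $\delta$, which exceeds
$\delta^2$. So $u$ does not vanish identically for $t\ge0$, and $u_0\not\equiv0$ by uniqueness.
Theorem \ref{main}, applied to $u$ and to $-u$, shows that $u_0$ changes sign.
\end{proof}

\end{document}
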